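\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\ls}{\leqslant}
\newcommand{\gr}{\geqslant}

\begin{document}
\small

\title{\bf Midpoint transport and the dimensional Brunn--Minkowski inequality for log-concave measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\footnotesize
We give a short proof that an even log-concave probability measure $\mu$ on $\R^n$ satisfies
$$\mu(\lambda K+(1-\lambda)L)^{c_n}\gr\lambda\mu(K)^{c_n}+(1-\lambda)\mu(L)^{c_n},\qquad c_n=\frac{1}{1800\,n^3},$$
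for all symmetric convex sets $K,L$ and all $\lambda\in(0,1)$. This contains the theorem of Eskenazis, Giannopoulos and Tziotziou, in which the exponent is $c/(n^3\ln n)$. The proof views the Brenier map from the midpoints of the transport segments, where it becomes an odd $1$-Lipschitz vector field. It uses no elliptic equation, no smoothness, no gradient estimate for the potential and no external bound for the Poincar\'e constant. We also give an elementary proof of the second theorem of the same authors, that the maximal perimeter of an isotropic log-concave measure is $O(n)$.
\end{abstract}

\section{Introduction}\label{section:1}

By the Brunn--Minkowski inequality, the function $\vol_n^{1/n}$ is concave with respect to Minkowski combinations of convex bodies in $\R^n$. For a general log-concave measure $\mu$ only $\ln\mu$ is concave. The dimensional Brunn--Minkowski conjecture predicts that symmetry restores the stronger property: if $\mu$ is even, then
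\begin{equation}\label{eq:dimBM}
\mu(\lambda K+(1-\lambda)L)^{p}\gr\lambda\mu(K)^{p}+(1-\lambda)\mu(L)^{p}
\end{equation}
should hold with $p=1/n$ for all symmetric convex sets $K,L$ and all $\lambda\in(0,1)$.

The question goes back to Gardner and Zvavitch \cite{GZ} for Gaussian measure and to Colesanti, Livshyts and Marsiglietti \cite{CLM} in general. Eskenazis and Moschidis \cite{EM} settled the Gaussian case, and Cordero-Erausquin and Rotem \cite{CR} the rotationally invariant case. For arbitrary even log-concave measures, Livshyts \cite{Liv} obtained \eqref{eq:dimBM} with $p=n^{-4-o(1)}$. Eskenazis, Giannopoulos and Tziotziou \cite{EGT} reached $p=c/(n^3\ln n)$, and Yang \cite{Yang} then reached $p=c/(n^2\ln n)$. A recent preprint of OpenAI \cite{OpenAI} presents a proof of the logarithmic Brunn--Minkowski conjecture, which gives $p=1/n$ through the reductions in \cite{Sar,LMNZ}. That proof is considerably longer, and relies on moment measures, Monge--Amp\`ere regularity and a tensor estimate.

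The papers \cite{Liv,EGT,Yang} follow the method of Kolesnikov and E.~Milman \cite{KM} and Kolesnikov and Livshyts \cite{KL}. One computes the second variation of $\mu$ at a smooth body, solves a Neumann problem in that body, and applies a weighted Reilly formula. In the shortest version, Yang's, the resulting energy is bounded by combining the gradient estimate of Eldan and Klartag \cite{EK08} with Klartag's bound for the Poincar\'e constant \cite{Kla23}. The proof in \cite{EGT} also needs the stability of that constant under restriction to convex subsets. Our aim is to prove the main theorem of \cite{EGT} without any of these tools.

\begin{theorem}\label{thm:main}
Let $\mu$ be an even log-concave probability measure on $\R^n$, and let $c_n=1/(1800\,n^3)$. Any two nonempty symmetric convex sets $K,L\subseteq\R^n$ satisfy
$$\mu(\lambda K+(1-\lambda)L)^{c_n}\gr\lambda\mu(K)^{c_n}+(1-\lambda)\mu(L)^{c_n}\qquad\text{for all }\lambda\in(0,1).$$
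\end{theorem}

The novelty lies in the proof and not in the exponent. Besides Pr\'ekopa's theorem we quote three textbook facts: Brenier's theorem, the basic properties of the Moreau envelope, and the area formula. If one also quotes \cite{Kla23}, the same proof gives Yang's exponent (Remark~\ref{rem:KLS}).

The idea is as follows. Transport the normalized restriction of $\mu$ to $K$ onto its normalized restriction to $L$, and write each transport segment as $[z-v(z),z+v(z)]$. The field $v$ is odd and $1$-Lipschitz. If $\mu(\frac{K+L}{2})$ is close to $\sqrt{\mu(K)\mu(L)}$, then the Jacobians force $Dv$ to be small on average. An odd field with small derivative is small, so the transport barely moves the mass. A single test function then shows that $\mu(K)$ is close to $\mu(L)$. In quantitative form, this is \eqref{eq:dimBM}.

Several of these steps have precedents. The transport proof of the Brunn--Minkowski inequality with the Brenier map is McCann's \cite{McCann}. Retaining the loss in the Jacobian inequality and feeding it into a Poincar\'e-type inequality is the scheme of Figalli, Maggi and Pratelli \cite{FMP}; see also \cite{EK14,Cordero}. Aishwarya and Rotem \cite{AR} and Aishwarya and Li \cite{AL} applied optimal transport to \eqref{eq:dimBM} for special measures, including the Gaussian. The parametrization by midpoints is Minty's \cite{Minty}. As in \cite{KL,Liv,EGT,Yang}, symmetry is exploited through a Poincar\'e-type inequality for an odd gradient field, and as in \cite{Yang} we apply it on the whole body. We prove the version we need in a few lines, by an argument of Bobkov \cite{Bobkov}.

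\medskip

The second theorem of \cite{EGT} concerns the $\mu$-perimeter
$$\mu^+(\partial A)=\liminf_{\delta\to0^+}\frac{\mu(A+\delta B_2^n)-\mu(A)}{\delta}.$$
Let $\Gamma_n$ be its supremum over all convex bodies $A$ and all isotropic log-concave probability measures $\mu$ on $\R^n$. It is shown in \cite{EGT} that $\Gamma_n$ is of order $n$, by means of the Eldan--Klartag estimate and a continuity theorem for functional surface area measures. Comparing two level sets of the density turns out to be enough.

\begin{theorem}\label{thm:perimeter}
For all $n\gr1$ we have $n/\sqrt3\ls\Gamma_n\ls80n$.
\end{theorem}

Section~\ref{section:2} fixes notation and states the classical results that we use. Theorem~\ref{thm:main} is proved in Section~\ref{section:3}. Theorem~\ref{thm:perimeter} is proved in Section~\ref{section:4}, which is independent of Section~\ref{section:3}.

\section{Background and classical results}\label{section:2}

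We write $|\cdot|$ for the Euclidean norm, $B_2^n$ for its unit ball, and $\|\cdot\|$ for the Hilbert--Schmidt norm of a matrix. The derivative $Dv$ of a Lipschitz map $v$ exists almost everywhere by Rademacher's theorem. The letters $c,C$ stand for positive absolute constants.

\bigskip

\noindent\textbf{\S 2.1. Convex bodies and log-concave measures.} A convex body is a compact convex set with nonempty interior, and a set $A$ is symmetric if $A=-A$. A symmetric convex body $M$ is the unit ball of a norm $\|\cdot\|_M$.

As in \cite{EGT}, a log-concave probability measure $\mu$ on $\R^n$ is one with a log-concave density $f$, which we take to be upper semi-continuous. Pr\'ekopa's theorem \cite{Prekopa} states that
\begin{equation}\label{eq:prekopa}
\mu((1-\tau)A+\tau A')\gr\mu(A)^{1-\tau}\mu(A')^{\tau},\qquad 0<\tau<1,
\end{equation}
whenever the three sets are measurable, and that the marginals of $\mu$ are log-concave. We call $\mu$ isotropic if it has mean zero and identity covariance. For a convex set $A$ of positive measure, $\mu_A$ is the log-concave probability measure with density $f\mathbf 1_A/\mu(A)$.

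Suppose that $f$ is even. Then $f$ is positive near the origin, so all symmetric convex bodies have positive measure. Also $f(sx)\gr f(x)$ for $0\ls s\ls1$, and hence
\begin{equation}\label{eq:dilation}
\mu(sA)\gr s^n\mu(A),\qquad 0\ls s\ls1.
\end{equation}

\bigskip

\noindent\textbf{\S 2.2. Transport and Lipschitz maps.} We use the following three results.

\smallskip

\noindent\emph{Brenier's theorem} (\cite{Brenier}, \cite[Theorem~2.12]{Villani}). If $\alpha,\beta$ are compactly supported, absolutely continuous probability measures on $\R^n$, then there is a lower semi-continuous convex function $\varphi:\R^n\to(-\infty,\infty]$, differentiable $\alpha$-almost everywhere, whose gradient pushes $\alpha$ forward to $\beta$. The map $\nabla\varphi$ is unique up to an $\alpha$-null set.

\smallskip

\noindent\emph{The Moreau envelope} (\cite[\S31]{Rockafellar}). For such a $\varphi$, the function $\Phi(y)=\min_x\{\varphi(x)+\frac12|y-x|^2\}$ is convex and differentiable on $\R^n$, and $\nabla\Phi$ is $1$-Lipschitz. Thus $\nabla^2\Phi$ is almost everywhere a symmetric matrix with eigenvalues in $[0,1]$. Moreover, wherever $\varphi$ is differentiable,
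\begin{equation}\label{eq:moreau}
\nabla\Phi(x+\nabla\varphi(x))=\nabla\varphi(x).
\end{equation}

\noindent\emph{The area formula} (\cite[\S3.3]{EG}). We only need the following consequence. If $F:\R^n\to\R^n$ is Lipschitz, $E$ is compact and $g\gr0$ is Borel, then
\begin{equation}\label{eq:area}
\int_{F(E)}g(x)\,dx\ls\int_Eg(F(z))\,|\det DF(z)|\,dz.
\end{equation}

\section{The dimensional Brunn--Minkowski inequality}\label{section:3}

Throughout this section $\mu$ is an even log-concave probability measure with density $f$. Given symmetric convex bodies $K$ and $L$, we set
$$M=\frac{K+L}{2},\qquad a=\mu(K),\qquad b=\mu(L),\qquad \e=1-\frac{\sqrt{ab}}{\mu(M)}.$$
We first construct the midpoint field and relate its derivative to the deficit $\e$.

\begin{lemma}\label{lem:transport}
There are an odd $1$-Lipschitz map $v:\R^n\to\R^n$ and a random vector $Z$ such that $Z+v(Z)$ has law $\mu_L$, and the law $\rho$ of $Z$ satisfies
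\begin{equation}\label{eq:domination}
(1-\e)\,d\rho\ls e^{-\|Dv\|^2/2}\,d\mu_M.
\end{equation}
\end{lemma}

\begin{proof}
Let $\nabla\varphi$ be the Brenier map from $\mu_K$ to $\mu_L$. Both measures are even, so uniqueness gives $\nabla\varphi(x)=-\nabla\varphi(-x)$ for $\mu_K$-almost every $x$. Replacing $\varphi$ by $\frac12(\varphi(x)+\varphi(-x))$, we may assume that $\varphi$ is even. Then its Moreau envelope $\Phi$ is even, and the Lipschitz map
$$v(z)=\nabla\Phi(2z)-z$$
is odd. Almost everywhere, $Dv(z)=2\nabla^2\Phi(2z)-I$ is symmetric with eigenvalues $\sigma_1,\dots,\sigma_n\in[-1,1]$. In particular, $v$ is $1$-Lipschitz.

Let $X$ have law $\mu_K$, and put $Y=\nabla\varphi(X)$ and $Z=\frac12(X+Y)$. By \eqref{eq:moreau}, almost surely $Y=Z+v(Z)$, and hence $X=Z-v(Z)$. Apply \eqref{eq:area} to $F(z)=z-v(z)$. For every compact set $E$,
$$a\,\rho(E)\ls a\,\mathbb P(X\in F(E))\ls\int_E(f\mathbf 1_K)(z-v(z))\,\det(I-Dv(z))\,dz.$$
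The same argument applies to $Y$. Thus $\rho$ has a density $r$, and almost everywhere
$$a\,r(z)\ls(f\mathbf 1_K)(z-v(z))\prod_{i=1}^n(1-\sigma_i),\qquad
b\,r(z)\ls(f\mathbf 1_L)(z+v(z))\prod_{i=1}^n(1+\sigma_i).$$
Taking the geometric mean, and using the log-concavity of $f$ and the definition of $M$, we get
$$\sqrt{ab}\;r(z)\ls(f\mathbf 1_M)(z)\prod_{i=1}^n(1-\sigma_i^2)^{1/2}\ls(f\mathbf 1_M)(z)\,e^{-\|Dv(z)\|^2/2}.$$
Division by $\mu(M)$ gives \eqref{eq:domination}.
\end{proof}

The next lemma says that an odd field with small derivative is small. The first half of its proof is a variant of Bobkov's argument \cite{Bobkov}.

\begin{lemma}\label{lem:odd}
Let $\nu$ be an even isotropic log-concave probability measure on $\R^n$, and let $v:\R^n\to\R^n$ be odd and $1$-Lipschitz. If $\eta=\int\min\{1,\|Dv\|^2\}\,d\nu$, then
$$\int|v|\,d\nu\ls9\big(\sqrt{n\eta}+n\eta\big).$$
\end{lemma}

\begin{proof}
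Put $R=2\sqrt n$. Since $\int|z|^2d\nu=n$, Markov's inequality gives $\nu(RB_2^n)\gr3/4$. Let $g\gr0$ be a Lipschitz function with $\nu(g>0)\ls1/2$, and for $0<\tau\ls1/2$ define
$$g_\tau(z)=\max_{|y|\ls R}\,g\Big(z+\frac{\tau}{1-\tau}(z-y)\Big).$$
For $s>0$, the set $\{g_\tau>s\}$ contains $(1-\tau)\{g>s\}+\tau RB_2^n$. By \eqref{eq:prekopa},
$$\nu(g_\tau>s)\gr\nu(g>s)^{1-\tau}(3/4)^\tau\gr(3/2)^\tau\,\nu(g>s).$$
Integration in $s$ gives $\int g_\tau\,d\nu\gr(3/2)^\tau\int g\,d\nu$. As $\tau\to0$, the quotient $(g_\tau-g)/\tau$ tends almost everywhere to $\langle\nabla g,z\rangle+R|\nabla g|$, and it is dominated by $2\,\mathrm{Lip}(g)(|z|+R)$. Therefore
$$\ln\tfrac32\int g\,d\nu\ls\int\big(\langle\nabla g,z\rangle+R|\nabla g|\big)\,d\nu.$$
This applies to the positive and the negative part of any odd Lipschitz function $h$. Adding the two inequalities, we obtain
\begin{equation}\label{eq:scalar}
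\ln\tfrac32\int|h|\,d\nu\ls\int\big(|\langle\nabla h,z\rangle|+R|\nabla h|\big)\,d\nu.
\end{equation}

Now take $h=\langle v,\xi\rangle$ and average over a standard Gaussian vector $\xi$. Since $\E|\langle u,\xi\rangle|=\sqrt{2/\pi}\,|u|$ for every $u\in\R^n$, and $\E|(Dv)^{T}\xi|\ls\|Dv\|$, we get
$$\ln\tfrac32\int|v|\,d\nu\ls\int\big(|(Dv)z|+\sqrt{2\pi n}\,\|Dv\|\big)\,d\nu.$$
Let $m=\min\{1,\|Dv\|\}$, so that $\int m^2d\nu=\eta$. The operator norm of $Dv$ is at most $1$, whence $|(Dv)z|\ls m|z|$ and $\|Dv\|\ls m+\sqrt n\,m^2$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:CS}
\int|(Dv)z|\,d\nu\ls\sqrt{n\eta}\qquad\text{and}\qquad\int\|Dv\|\,d\nu\ls\sqrt\eta+\sqrt n\,\eta.
\end{equation}
The lemma follows because $(1+\sqrt{2\pi})/\ln\frac32<9$.
\end{proof}

We now combine the two lemmas into a lower bound for the deficit. Here and in the proof of the theorem we use the inequality
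\begin{equation}\label{eq:elementary}
1-e^{-t/2}\gr\tfrac13\min\{1,t\},\qquad t\gr0,
\end{equation}
which holds because the left side is concave, increasing, zero at $t=0$ and larger than $1/3$ at $t=1$.

\begin{proposition}\label{prop:deficit}
If $a\ls b$, then $\displaystyle\e\gr\frac{(1-\sqrt{a/b}\,)^2}{1600\,n^3}$.
\end{proposition}

\begin{proof}
Applying one invertible linear map to $\mu$, $K$ and $L$ does not change $a$, $b$ or $\e$. So we may assume that $\nu=\mu_M$ is isotropic. Then $\max_{x\in M}\langle x,\theta\rangle^2\gr\int\langle x,\theta\rangle^2d\nu=1$ for every unit vector $\theta$, and hence $M\supseteq B_2^n$.

Take $v$, $Z$ and $\rho$ from Lemma~\ref{lem:transport}, and let $\eta$ be as in Lemma~\ref{lem:odd}. Integrating \eqref{eq:domination} and using \eqref{eq:elementary}, we find that $1-\e\ls1-\eta/3$. Thus $0\ls\eta\ls3\e$, and Lemma~\ref{lem:odd} gives
\begin{equation}\label{eq:v-small}
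\int|v|\,d\nu\ls16\sqrt{n\e}+27n\e.
\end{equation}

Consider the test function $w(x)=\max\{0,1-\|x\|_M\}$. It takes values in $[0,1]$, vanishes outside $M$, and is $1$-Lipschitz because $M\supseteq B_2^n$. By \eqref{eq:dilation},
$$\int w\,d\nu=\int_0^1\nu(sM)\,ds\gr\frac1{n+1}.$$
We estimate $\int w\,d\mu_L$ from both sides. First, $\int w\,d\mu_L\ls\frac1b\int w\,d\mu=\frac{\mu(M)}{b}\int w\,d\nu$, that is,
$$(1-\e)\int w\,d\mu_L\ls\sqrt{a/b}\int w\,d\nu.$$
Second, by \eqref{eq:domination}, $\nu-(1-\e)\rho$ is a nonnegative measure of total mass $\e$. Since $Z+v(Z)$ has law $\mu_L$,
$$(1-\e)\int w\,d\mu_L\gr(1-\e)\int(w-|v|)\,d\rho\gr\int w\,d\nu-\e-\int|v|\,d\nu.$$
Comparing the last three displays, we conclude that
\begin{equation}\label{eq:key}
\frac{1-\sqrt{a/b}}{n+1}\ls\e+\int|v|\,d\nu.
\end{equation}
If $n\e\ls1/49$, then \eqref{eq:v-small} bounds the right side by $16\sqrt{n\e}+28n\e\ls20\sqrt{n\e}$. Otherwise $20\sqrt{n\e}>1$, which exceeds the left side. In both cases $1-\sqrt{a/b}\ls40\,n^{3/2}\sqrt\e$.
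\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $p=c_n$. Suppose first that $K,L$ are symmetric convex bodies and that $d=\ln(b/a)$ lies in $[0,1]$. By Proposition~\ref{prop:deficit} and \eqref{eq:elementary}, we have $\e\gr d^2/(14400\,n^3)=pd^2/8$. Since $\cosh x\ls e^{x^2/2}$,
\begin{equation}\label{eq:midpoint}
\Big(\frac{a^p+b^p}{2}\Big)^{1/p}=\sqrt{ab}\,\Big(\cosh\frac{pd}{2}\Big)^{1/p}\ls\sqrt{ab}\,e^{\e}\ls\frac{\sqrt{ab}}{1-\e}=\mu\Big(\frac{K+L}{2}\Big).
\end{equation}
Exchanging $K$ and $L$ if necessary, we see that \eqref{eq:midpoint} holds whenever $|\ln(b/a)|\ls1$.

Next, let $K,L$ be arbitrary symmetric convex bodies. Put $K_t=tK+(1-t)L$ and
$$G(t)=\mu(K_t)^p-t\mu(K)^p-(1-t)\mu(L)^p,\qquad0\ls t\ls1.$$
The function $t\mapsto\mu(K_t)$ is positive, and it is continuous because $\mu$ has a density. For $t\in(0,1)$ and all small $\delta>0$ we may therefore apply \eqref{eq:midpoint} to $K_{t-\delta}$ and $K_{t+\delta}$, whose Minkowski average is $K_t$. This gives $2G(t)\gr G(t-\delta)+G(t+\delta)$. Now $G(0)=G(1)=0$. If $G$ had a negative minimum, this inequality would fail at the leftmost point where the minimum is attained. Hence $G\gr0$, which is the theorem for convex bodies.

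Finally, let $K,L$ be nonempty symmetric convex sets. If both have positive measure, apply the previous case to the convex bodies $(1-\frac1j)\overline K\cap jB_2^n\subseteq K$ and $(1-\frac1j)\overline L\cap jB_2^n\subseteq L$, where the bar denotes closure. Their measures tend to $\mu(K)$ and $\mu(L)$ as $j\to\infty$. If instead, say, $\mu(L)=0$, then $0\in L$, \eqref{eq:dilation} and $np\ls1$ give
$$\mu(\lambda K+(1-\lambda)L)^p\gr\mu(\lambda K)^p\gr\lambda^{np}\mu(K)^p\gr\lambda\mu(K)^p.\qedhere$$
\end{proof}

\begin{remark}\label{rem:KLS}
Let $\psi_n\gr1$ be a constant such that $\int|h|\,d\nu\ls\psi_n\int|\nabla h|\,d\nu$ for all even isotropic log-concave $\nu$ on $\R^n$ and all odd Lipschitz $h$. Using this in place of \eqref{eq:scalar}, together with the second bound in \eqref{eq:CS}, we get $\int|v|\,d\nu\ls C\psi_n(\sqrt\e+\sqrt n\,\e)$. Then \eqref{eq:key} yields $1-\sqrt{a/b}\ls Cn\psi_n\sqrt\e$ for $\e\ls1/n$, and this is trivial for $\e>1/n$. So Theorem~\ref{thm:main} holds with exponent $c/(n\psi_n)^2$. Since $0$ is a median of every odd function, Klartag's bound on the Cheeger constant \cite{Kla23} allows $\psi_n=C\sqrt{\ln n}$ for $n\gr2$, and we recover the exponent $c/(n^2\ln n)$ of \cite{Yang}. With the recent dimension-free bound (see \cite{BKL}), both that argument and ours give $c/n^2$.
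\end{remark}

\section{A bound for the maximal perimeter}\label{section:4}

We write $S(D)=\mathcal H^{n-1}(\partial D)$ for the surface area of a convex body $D$. We need two standard facts about an isotropic log-concave probability measure on the line: it gives mass at least $1/e$ to $[0,\infty)$, and its density is at most $1$ (see \cite[Lemmas~5.4 and~5.5]{LV}). The first step below, which finds a ball inside a level set, follows Klartag \cite[Section~5]{Kla07}. The passage from level sets to an arbitrary convex body is that of \cite[Section~4]{EGT}. Inequality \eqref{eq:levels} replaces the rest of the argument in \cite{EGT}.

\begin{proof}[Proof of Theorem~\ref{thm:perimeter}]
Write the density of the isotropic measure $\mu$ as $f=\|f\|_\infty e^{-\phi}$, where $\phi\gr0$ is convex and vanishes at some point $x_0$. For $s>0$ let $D_s=\{\phi\ls s\}$, which is a convex body. Every Borel set $E$ satisfies
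\begin{equation}\label{eq:layer}
\mu(E)=\|f\|_\infty\int_0^\infty e^{-s}\,\vol_n(E\cap D_s)\,ds.
\end{equation}
From $\phi(\frac{x+x_0}{2})\ls\frac12\phi(x)$ we get $\int e^{-\phi/2}dx\ls2^n\int e^{-\phi}dx$. Hence $\mu(\phi>6n)\ls2^ne^{-3n}<\frac1{10}$. On the other hand, for every unit vector $\theta$ the half-space $\{\langle x,\theta\rangle\gr\frac14\}$ has measure at least $\frac1e-\frac14>\frac1{10}$, so it meets $D_{6n}$. It follows that $D_{6n}\supseteq\frac14B_2^n$.

Let $\tau=1/(6n)$. The convexity of $\phi$ gives
$$(1-\tau)D_s+\tfrac\tau4B_2^n\subseteq(1-\tau)D_s+\tau D_{6n}\subseteq D_{s+1}.$$
Keeping only the linear term in Steiner's formula, and using $(1-\tau)^{n-1}\gr5/6$, we obtain
\begin{equation}\label{eq:levels}
\vol_n(D_{s+1})\gr\frac\tau4(1-\tau)^{n-1}S(D_s)\gr\frac{S(D_s)}{29n}.
\end{equation}

Now let $A$ be a convex body and $A_u=A+uB_2^n$. The set $\partial A_u\cap D_s$ lies in the boundary of the convex set $A_u\cap D_s\subseteq D_s$. By the monotonicity of surface area, $\mathcal H^{n-1}(\partial A_u\cap D_s)\ls S(D_s)$. The co-area formula for the distance to $A$ then gives $\vol_n((A_\delta\setminus A)\cap D_s)\ls\delta S(D_s)$. By \eqref{eq:layer} and \eqref{eq:levels},
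$$\frac{\mu(A_\delta\setminus A)}{\delta}\ls29n\,\|f\|_\infty\int_0^\infty e^{-s}\,\vol_n(D_{s+1})\,ds\ls29e\,n\ls80n,$$
where the second inequality uses \eqref{eq:layer} with $E=\R^n$. This proves the upper bound.

For the lower bound we use the cube, as in \cite{EGT}. The uniform probability measure on $[-\sqrt3,\sqrt3]^n$ is isotropic. For $0<r<\sqrt3$, the perimeter of $[-r,r]^n$ with respect to this measure is $2n(2r)^{n-1}/(2\sqrt3)^n$, which tends to $n/\sqrt3$ as $r\to\sqrt3$.
\end{proof}

\footnotesize
\bigskip

\noindent{\bf Keywords:} Dimensional Brunn--Minkowski inequality, log-concave measures, Brenier map, maximal perimeter.

\smallskip

\noindent{\bf 2020 MSC:} Primary 52A40; Secondary 52A23, 49Q22, 60E15.

\end{document}
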